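# The sharp rate of tail triviality for Sine$_\beta$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Assiotis and Suzuki proved that Sine$_\beta$ is tail trivial for every $\beta>0$. We determine the rate. The total variation dependence between the configuration in $[-r,r]$ and the whole configuration outside $[-R,R]$ is $(r/R)^{\min(1,2/\beta)}$ up to powers of $\log R$. The upper and lower bounds hold for every $\beta>0$, uniformly in $1\le r\le R/2$.

## 1. Introduction

Let $\gamma$ be the Sine$_\beta$ process of intensity one, and let $I_\rho=[-\rho,\rho]$. Constants $c,C>0$ depend only on $\beta$. For a signed measure, $\|\cdot\|$ is the total variation norm.

Put $A=\gamma|_{I_r}$ and $B=\gamma|_{I_R^c}$. The strong mixing and absolute regularity coefficients are
$$\mathfrak a(r,R)=\sup_{E\in\sigma(A),\,E'\in\sigma(B)}|\mathbb P(E\cap E')-\mathbb P(E)\mathbb P(E')|,$$
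$$\mathfrak b(r,R)=\tfrac12\|\mathrm{Law}(A,B)-\mathrm{Law}(A)\otimes \mathrm{Law}(B)\|=\mathbb E\,T_{r,R},$$
where $T_{r,R}=\frac12\|\mathrm{Law}(A\mid B)-\mathrm{Law}(A)\|$. Both are nonincreasing in $R$, and $\mathfrak a\le\mathfrak b$. By reverse martingale convergence, tail triviality is equivalent to $\lim_{R\to\infty}\mathfrak a(r,R)=0$ for every fixed $r$.

**Previous results.**

- Assiotis and Suzuki [AS] proved tail triviality for all $\beta>0$, without a rate.
- For the determinantal case $\beta=2$, tail triviality is due to [BQS, Ly, OO]. Kuijlaars and Miña-Díaz [KM] proved almost sure convergence of the conditional measures. Negative association gives $\mathfrak a(r,R)\le Cr/R$ at $\beta=2$, through the covariance inequality of [PDL].
- For general $\beta$, the known rates concern correlation functions of fixed order, which do not control the exterior $\sigma$-field. Dumaz and Malvy [DM] proved decay with exponent $c\beta/(1+\beta^2)$ between two finite clusters. Following Qu and Valkó [QV], Assiotis [A] proved Forrester's leading asymptotics for the two-point function, whose exponent is $\min(2,4/\beta)$.

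**Theorem 1.** *Let $1\le r\le R/2$. If $\beta>2$, then*
$$c\Big(\frac rR\Big)^{2/\beta}\le\mathfrak a(r,R)\le\mathfrak b(r,R)\le C\Big(\frac rR\Big)^{2/\beta}\log^4R .$$
*If $0<\beta\le2$, then*
$$\frac{c}{\log^2R}\,\frac rR\le\mathfrak a(r,R)\le\mathfrak b(r,R)\le C\,\frac rR\,\log^8R .$$

This contains the theorem of [AS]. What is new is a polynomial rate for every $\beta$, in total variation, together with the optimality of its exponent $\kappa=\min(1,2/\beta)$. The window may also grow with $R$: we get $\mathfrak b(r,R)\to0$ whenever $r\le R/\log^{k}R$ with $k>\max(8,2\beta)$. We do not claim that the powers of $\log R$ are optimal.

**Corollary 2.** *For fixed $r\geq 1$, almost surely $T_{r,R}=O(R^{-\kappa}\log^{10}R)$ as $R\to\infty$ through the integers.*

*Proof.* $T_{r,R}$ is a nonnegative reverse submartingale in $R$. Doob's inequality gives $\mathbb P(\sup_{R\ge2^k}T_{r,R}>2^{-\kappa k}k^{10})=O(k^{-2})$. Apply Borel–Cantelli. ∎

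**Method.** Section 3 uses the DLR equations to replace arbitrary functions of $A$ and $B$ by measure-valued Lipschitz functions of the counting function. Section 4 bounds their covariance scale by scale in the Killip–Stoiciu diffusion. Section 5 proves the lower bounds.

The idea that an oscillating phase difference decouples the noise is also used in [DM]. The two competing exponents are those suggested by Haldane's heuristics [H]: $1$ for the density and $2/\beta$ for the phase. We use no result of [AS], [DM] or [A].

## 2. Inputs and counting estimates

A *counting function* of $\gamma$ is a function $\mathcal N:\mathbb R\to\mathbb Z$ with $\mathcal N(v)-\mathcal N(u)=\gamma((u,v])$ for $u<v$. Besides standard facts on stochastic flows [Ku] and Malliavin calculus [N, NP], we use four published results.

**(KS)** [KS, Proposition 4.5 and Theorem 1.7; VV, Section 8]. Let $Z$ be a complex Brownian motion with independent standard real and imaginary parts, and put $\sigma(s)=(\pi^2\beta s)^{-1/2}$. The equations
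$$d\alpha_z=z\,ds+\sigma(s)\operatorname{Re}\big[(e^{-2\pi i\alpha_z}-1)\,dZ\big],\qquad s>0,\ z\in\mathbb R,$$
have a unique strong solution with $z\alpha_z\ge0$, $\alpha_0=0$ and $\mathbb E\alpha_z(s)=zs$. It is nondecreasing in $z$, and $\alpha_z(ts)\overset d=\alpha_{tz}(s)$ for $t>0$. If $U$ is uniform on $[0,1)$ and independent of $Z$, then $z\mapsto\lfloor\alpha_z(1)+U\rfloor$ is distributed as the counting function of $\gamma$ that vanishes at $0$.

**(DLR)** [DHLM, Theorem 1.1]. The number $n=\gamma(I_\rho)$ is a.s. a function of $\eta=\gamma|_{I_\rho^c}$. Given $\eta$, the points in $I_\rho$ have density proportional to
$$\prod_{i<j}|v_i-v_j|^\beta\prod_{i=1}^n w(v_i|\eta),\qquad w(v|\eta)=\lim_{m\to\infty}\prod_{u\in\eta,\,|u|\le m}|1-v/u|^\beta .$$

**(Exp)** [HV, Theorem 1]. The variable $\gamma([0,1])$ has all exponential moments.

**(CLT)** [Le, Theorem 1]. For $h\in C_c^4(\mathbb R)$, the variable $\int h(u/L)(\gamma(du)-du)$ converges in law, as $L\to\infty$, to a centred Gaussian of variance $[h]^2/(2\pi^2\beta)$. Here
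$$[h]^2=\iint\Big(\frac{h(u)-h(v)}{u-v}\Big)^2du\,dv.$$

**Lemma 3.**

(a) $\mathbb E|\alpha_z(s)-zs|\le C\min(|z|s,\sqrt{|z|s})$.

(b) $\mathbb E\exp|\gamma((0,L])-L|\le C(2+L)^C$ for $L>0$.

(c) $V(L):=\operatorname{Var}\gamma((0,L])=\frac2{\pi^2\beta}\log L+O(1)$ for $L\ge1$.

*Proof.* Since $\alpha_z$ has constant sign, $\mathbb E|\alpha_z(s)-zs|\le2|z|s$. For $L\ge1$, the martingale $\alpha_{\pm1}(t)\mp t$ has quadratic variation at most $C\log L$ on $[1,L]$. Its value at time $1$ has all exponential moments, by (KS) and (Exp). With scaling, this gives (a) and (b).

Averaging over $U$ gives
$$V(L)=\operatorname{Var}\alpha_1(L)+O(1)=\frac2{\pi^2\beta}\int_1^L\big(1-\mathbb E\cos2\pi\alpha_1(t)\big)\frac{dt}t+O(1).$$
By Itô's formula, $\frac d{dt}\mathbb E\sin2\pi\alpha_1=2\pi\,\mathbb E\cos2\pi\alpha_1+O(1/t)$. Integration by parts shows that the cosine contributes $O(1)$, which gives (c). ∎

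By (b), a union bound over the integers, and monotonicity of $\mathcal N$, for $R\ge2$ we have
$$\mathbb P\big(|\mathcal N(u)-\mathcal N(0)-u|\le C\log(R+|u|)\text{ for all }u\big)\ge1-CR^{-2}.\tag{1}$$

## 3. Reduction to a covariance bound

For $L\ge1$ let
$$p_L(u)=\frac{L}{\pi(L^2+u^2)},\qquad d_L(N,N')=\int|N-N'|\,p_L\,du .$$
Let $\mathcal X$ be the set of measurable $N:\mathbb R\to\mathbb Z$ with $\int|N(u)-u|\,p_1(u)\,du<\infty$, modulo null sets. Its elements need not be monotone. The metrics $d_L$ are equivalent and make $\mathcal X$ separable.

An *$L$-observable* is a map $F$ from $\mathcal X$ to a Banach space such that
$$\|F\|\le1,\qquad F(N+1)=F(N),\qquad\|F(N)-F(N')\|\le d_L(N,N').$$
In particular, $F(\mathcal N)$ depends only on $\gamma$.

**Proposition 4.** *Let $1\le r\le R/2$. Let $F$ be an $r$-observable and $G$ an $R$-observable, and let $\langle\cdot,\cdot\rangle$ be a bilinear form of norm at most one between their target spaces. Put $\operatorname{Cov}(F,G)=\mathbb E\langle F(\mathcal N),G(\mathcal N)\rangle-\langle\mathbb EF(\mathcal N),\mathbb EG(\mathcal N)\rangle$. Then*
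$$|\operatorname{Cov}(F,G)|\le C\begin{cases}(r/R)^{2/\beta},&\beta>2,\\ (r/R)\log^4(R/r),&\beta\le2.\end{cases}$$

We prove this in Section 4. Here we deduce the upper bounds of Theorem 1 from it.

### 3.1 The interaction across a cut

Fix $\rho\in[1,R]$. For $N\in\mathcal X$, consider the continuous function that agrees with $N$ at $\pm\rho$, is affine on $I_\rho$, and has slope one outside. Let $D_N$ be $N$ minus this function.

On $I_\rho$, the function $D_{\mathcal N}$ depends only on $\zeta=\gamma|_{I_\rho}$, and we call it $D_\zeta$. On $I_\rho^c$ it depends only on $\eta=\gamma|_{I_\rho^c}$, and we call it $D_\eta$. Set
$$H(D,D')=\beta\int_{I_\rho}\int_{I_\rho^c}\frac{D(v)D'(u)}{(u-v)^2}\,du\,dv .$$

Almost surely there is no point at $\pm\rho$, and $D_\eta(u)=O(\log|u|)$ at infinity. Integration by parts gives, for $|v|<\rho$,
$$\partial_v\log w(v|\eta)=g_\rho(v)-\beta\int_{I_\rho^c}\frac{D_\eta(u)}{(u-v)^2}\,du,\qquad g_\rho(v)=\beta\log\frac{\rho-v}{\rho+v}.$$
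If $\zeta$ has $n$ points, a second integration by parts gives
$$\sum_{v\in\zeta}\log w(v|\eta)=H(D_\zeta,D_\eta)-\int_{I_\rho}D_\zeta\, g_\rho\,dv+\frac n{2\rho}\int_{I_\rho}\log w(v|\eta)\,dv .$$
By (DLR), the law of $(\zeta,\eta)$ on the event $\{\gamma(I_\rho)=n\}$ is therefore
$$e^{H(D_\zeta,D_\eta)}\,m^{\rm in}_{\rho,n}(d\zeta)\,m^{\rm out}_{\rho,n}(d\eta).\tag2$$
Here $m^{\rm in}_{\rho,n}$ is the finite measure with density $\prod_{i<j}|v_i-v_j|^\beta e^{-\int D_\zeta g_\rho}$. The measure $m^{\rm out}_{\rho,n}$ is the law of $\eta$ on that event, divided by $\int e^H\,dm^{\rm in}_{\rho,n}$. Both depend measurably on $\rho$.

Let $\ell=C_0\log R$. Call $\zeta$ or $\eta$ *good* if, throughout its side of the cut,
$$|D(v)|\le\ell\,(1+|v|/R)^{1/2}\min\big(1,R^2\big||v|-\rho\big|\big).$$
Take $C_0$ large. Then both sides are good when the event in (1) holds and no point lies within $R^{-2}$ of $\pm\rho$. So both are good with probability $1-O(R^{-2})$.

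For each $\zeta$, the function $H(D_\zeta,D_\eta)$ is bounded over good $\eta$. Since (2) has finite mass, the good $\eta$ have finite $m^{\rm out}_{\rho,n}$-measure.

For $N\in\mathcal X$ and $n=N(\rho)-N(-\rho)$, define probability measures
$$Q^{\rm in}_\rho(N)\propto\mathbf 1_{\rm good}(\zeta)\,e^{H(D_\zeta,D_N)}m^{\rm in}_{\rho,n}(d\zeta),\qquad Q^{\rm out}_\rho(N)\propto\mathbf 1_{\rm good}(\eta)\,e^{H(D_N,D_\eta)}m^{\rm out}_{\rho,n}(d\eta).$$
If $n<0$ or the good set is null, use the zero measure. Push these measures forward by restriction to $I_r$ and $I_R^c$ respectively, keeping the same notation. Now average setwise over the position of the cut:
$$F(N)=\frac1r\int_r^{2r}Q^{\rm in}_\rho(N)\,d\rho,\qquad G(N)=\frac2R\int_{R/2}^{R}Q^{\rm out}_\rho(N)\,d\rho .$$

**Lemma 5.** *These maps are well defined. After division by $C\log^2R$, they are an $r$-observable and an $R$-observable for the total variation norm.*

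*Proof.* Let $L=r$ for $F$ and $L=R/2$ for $G$. In each case one side of the cut is resampled and the other is frozen. For $u$ on the frozen side put
$$k_\rho(u)=\ell\int_{\text{resampled side}}(1+|v|/R)^{1/2}\,\frac{\min(1,R^2|u-v|)}{(u-v)^2}\,dv,$$
and put $k_\rho=0$ elsewhere.

The set of $\rho\in[L,2L]$ separating $|u|$ from $|v|$ has length at most $\min(L,|u-v|)$. Integrating in $\rho$ first gives
$$\frac1L\int_L^{2L}k_\rho(u)\,d\rho\le C\ell\,(\log R)\,p_L(u).\tag3$$
Indeed, for $|u|\le4L$, the ranges $|u-v|<R^{-2}$ and $|u-v|>L$ contribute $O(\ell/L)$, and the range between them contributes $O(\ell L^{-1}\log R)$. The case $|u|>4L$ arises only for $F$. There $|v|\le2L$, and the bound is $C\ell L/u^2$.

By (3), $\int(1+|N(u)-u|)k_\rho(u)\,du<\infty$ for a.e. $\rho$. For such $\rho$ the exponent defining $Q_\rho(N)$ is bounded on the good set, so $Q_\rho(N)$ is well defined.

Let $N,N'\in\mathcal X$. As they are integer valued, the proportion of $\rho\in[L,2L]$ at which $N(\rho)\ne N'(\rho)$ or $N(-\rho)\ne N'(-\rho)$ is at most $Cd_L(N,N')$.

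For every other $\rho$, the numbers $n$ agree and $D_N-D_{N'}=N-N'$. On the good set the two exponents then differ by at most $t=\beta\int|N-N'|k_\rho$. Hence
$$\|Q_\rho(N)-Q_\rho(N')\|\le\min(2,e^{2t}-1)\le Ct .$$
Now use (3) and $d_{R/2}\le2d_R$. Boundedness and invariance under $N\mapsto N+1$ are immediate. ∎

### 3.2 Proof of the upper bounds

Fix a measurable $h$ with $|h|\le1$, and put $\langle m,m'\rangle=\iint h\,dm\,dm'$.

By (2), each $Q_\rho(\mathcal N)$ is the true conditional law of one side given the other, conditioned further on being good. Its expected distance from the true conditional law is therefore $O(R^{-2})$. It follows that $\mathbb EF(\mathcal N)$ and $\mathbb EG(\mathcal N)$ are within $O(R^{-2})$ of the laws of $A$ and $B$. Since $r\le R/2$, it also follows that
$$\mathbb Eh(A,B)=\mathbb E\langle\delta_A,G(\mathcal N)\rangle+O(R^{-2}).$$

For $\rho\in[r,2r]$, resample $\gamma$ in $I_\rho$ from its true conditional law. The new configuration has the law of $\gamma$. Let $A'$ be its restriction to $I_r$. The number of points is unchanged, so it has a counting function $\mathcal N'$ equal to $\mathcal N$ outside $I_\rho$.

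Lemma 3(b) gives $\mathbb E\,d_R(\mathcal N,\mathcal N')\le C(r/R)\log R$. By Lemma 5,
$$\mathbb E\langle\delta_A,G(\mathcal N)\rangle=\mathbb E\langle\delta_{A'},G(\mathcal N')\rangle=\mathbb E\langle\delta_{A'},G(\mathcal N)\rangle+O\big(\tfrac rR\log^3R\big).$$
Conditioning on $\gamma$ replaces $\delta_{A'}$ by $Q^{\rm in}_\rho(\mathcal N)$, with error $O(R^{-2})$. Averaging over $\rho$, we obtain
$$\mathbb Eh(A,B)-\langle\mathrm{Law}(A),\mathrm{Law}(B)\rangle=\operatorname{Cov}(F,G)+O\big(\tfrac rR\log^3R\big).$$
Apply Lemma 5 and Proposition 4, and take the supremum over $h$. ∎

## 4. Proof of Proposition 4

Put $\lambda=2/\beta$. We decompose time at the dyadic values $1,\frac12,\frac14,\dots$, and all sums over times run over these values. Let $s_*$ be the dyadic time in $(\frac1{2R},\frac1R]$.

### 4.1 The phase flow

For $t\ge s_*$ set
$$\varphi_0(t)=U+\int_{s_*}^t\sigma\,d\operatorname{Re}Z,\qquad\varphi_z=\varphi_0+\alpha_z,\qquad dW=e^{2\pi i\varphi_0}dZ .$$
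Then $W$ is a complex Brownian motion for the filtration $\mathcal G_t$ generated by $U$ and $Z$. Each $\varphi_z$ solves
$$dX_t=z\,dt+\sigma(t)\operatorname{Re}(e^{-2\pi iX_t}dW_t).\tag4$$
Modulo one, $\varphi_0(t)$ is uniform and independent of $Z$. By (KS) we may take $\mathcal N(z)=\lfloor\varphi_z(1)\rfloor$.

For $0<s\le t\le1$, let $\Phi_{s,t}(z,\theta)$ be the solution of (4) started from $\theta$ at time $s$. Before time $s_*$ we extend $W$ independently. This flow is smooth in $(z,\theta)$, is increasing in $\theta$, and commutes with $\theta\mapsto\theta+1$. The martingale part of (4) has deterministic quadratic variation, so
$$\Phi_{s,t}(z,\theta)\text{ is Gaussian with mean }\theta+z(t-s)\text{ and variance }\frac{\log(t/s)}{\pi^2\beta}.\tag5$$
For a profile $\psi=(\psi_z)_{z\in\mathbb R}$, write $\Phi_{s,t}\psi=(\Phi_{s,t}(z,\psi_z))_z$.

Consider one block $[s,2s]$. For $x=(x_1,x_2)=(sz,\theta)$ write $X(x)=\Phi_{s,2s}(z,\theta)$ and $J=\partial_2X$. Let $\mathcal D$ be the Malliavin derivative on this block. For $\tau\in[0,1]$, a superscript $\tau$ means evaluation at $\tau W+\sqrt{1-\tau^2}\,W'$ on this block, where $W'$ is an independent copy of $W$. Put
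$$K(x,y)=\big(\mathcal DX(x),(\mathcal DX(y))^\tau\big)_{L^2([s,2s];\mathbb R^2)},\qquad \Pi_j=[j,j+1]\times\mathbb R .$$

**Lemma 6.** *The following hold for all $p<\infty$, uniformly in $s,\tau,x,y$ and $j,k\in\mathbb R$.*

(a) $\big\|\sup_{\Pi_j}1/\partial_1X\big\|_p\le C_p$.

(b) $\big\|\sup_{\Pi_j\times \Pi_k}|K|\big\|_p\le C_p/(1+|j-k|)$, *and* $\|\nabla K(x,y)\|_p\le C_p/(1+|x_1-y_1|)$.

(c) *The function $m(x)=X(x)-x_1-x_2$ satisfies* $\|m(x)-m(y)\|_2\le C\min(1,|x-y|)$.

(d) *For each $y$ there are a centred random variable $\xi$ and a random field $Y$ with*
$$\|\xi\|_2\le C,\qquad\|Y(x)-J(x)\|_2\le C\min(1,|x-y|),$$
*such that $\mathbb E[g\,\xi]=\sum_i\mathbb E[\partial_ig\;Y(x^i)]$ for every $g=g(X(x^1),\dots,X(x^n))$ that is smooth with bounded derivatives.*

*Proof.* By Brownian scaling take $s=1$. For $t\in[1,2]$ write the solution as $X_t=x_2+x_1(t-1)+m_t$, and put $J_t=\partial_2X_t$. Differentiating (4) gives
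$$J_t=\exp\Big(2\pi\int_1^t\sigma\operatorname{Im}(e^{-2\pi iX}dW)-2\pi^2\int_1^t\sigma^2du\Big),$$
$$\partial_1X_t=J_t\int_1^t\frac{du}{J_u},\qquad\mathcal D_tX_2=\sigma(t)\frac{J_2}{J_t}e^{2\pi iX_t}\in\mathbb C=\mathbb R^2 .$$

Call an Itô process *tame* if its value, drift and diffusion coefficients are bounded in every $L^p$, uniformly in $t$ and the parameters. Products of tame processes are tame. The processes $m$, $e^{\pm2\pi im}$ and $J^{\pm1}$ are tame, and $\nabla X_t$ has bounded moments. The processes $\nabla m$ and $\nabla\log J$ are stochastic integrals with integrands bounded by $C|\nabla X_t|$, so they are tame too. This proves (c).

We have
$$K(x,y)=J_2(x)J_2^\tau(y)\int_1^2\sigma(t)^2\,\frac{\cos2\pi(X_t(x)-X_t^\tau(y))}{J_t(x)J_t^\tau(y)}\,dt .$$
So $K$ and its first derivatives are finite sums of terms
$$\Theta\int_1^2e^{\pm2\pi i(x_1-y_1)(t-1)}\,\Xi_t\,dt,$$
where $\Theta$ has bounded moments and $\Xi$ is tame. Integrating the exponential by parts and using the Burkholder inequality bounds each term in $L^p$ by $C_p/(1+|x_1-y_1|)$. Morrey's inequality on unit cubes, with $p>4$, and periodicity in $x_2,y_2$ give the supremum bound. This proves (b).

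By Jensen's inequality, $1/\partial_1X_2\le J_2^{-1}\int_1^2J_u\,du$. Morrey's inequality applied to the right side gives (a).

For (d), let $v=\int_1^2\sigma^2dt$ and
$$\xi=v^{-1}\int_1^2\sigma J_t(y)\operatorname{Re}(e^{-2\pi iX_t(y)}dW_t).$$
This is a Bismut-type weight. Gaussian integration by parts gives the identity, with
$$Y(x)=\frac{J_2(x)}v\int_1^2\sigma^2\frac{J_t(y)}{J_t(x)}\cos2\pi(X_t(x)-X_t(y))\,dt .$$
Finally, $Y(y)=J(y)$, and $Y$, $J$ and their gradients in $x$ have bounded moments. ∎

### 4.2 A window forgets the early phase

For $s\le\frac12$ and profiles with $\int|\psi_z-zs|p_1(z)\,dz<\infty$, define
$$F_s(\psi)=\mathbb EF(\lfloor\Phi_{s,1}\psi\rfloor).$$
Then $\mathbb E[F(\mathcal N)\mid\mathcal G_s]=F_s(\varphi(s))$ for $s\ge s_*$.

The variance in (5) is bounded below when $t=1$ and $s\le\frac12$, so the periodised Gaussian density is bounded. Together with monotonicity in $\theta$, this gives
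$$\mathbb E\big|\lfloor\Phi_{s,1}(z,\theta)\rfloor-\lfloor\Phi_{s,1}(z,\theta')\rfloor\big|=\big|\mathbb E\lfloor\Phi_{s,1}(z,\theta)\rfloor-\mathbb E\lfloor\Phi_{s,1}(z,\theta')\rfloor\big|\le C|\theta-\theta'|.$$
Thus, with $a(dz)=p_r(z)\,dz$,
$$\begin{gathered}\|F_s\|\le1,\qquad F_s(\psi+1)=F_s(\psi),\qquad F_s(\psi)=\mathbb EF_{2s}(\Phi_{s,2s}\psi)\quad(s\le\tfrac14),\\ \|F_s(\psi)-F_s(\psi')\|\le C\int|\psi-\psi'|\,da .\end{gathered}\tag6$$
The rest of this subsection uses only (6), for a probability measure $a$ with $a([j,j+1])\le Cp_r(j)$ for all $j\in\mathbb Z$.

Let $f_s(\theta)$ be the value of $F_s$ at the linear profile $z\mapsto\theta+zs$. It is $1$-periodic, and we write $\bar f_s$ for its mean. Define
$$S_s(\psi)=\int\big(|\psi_z-\psi_0-zs|+\min(1,|z|s)\big)\,a(dz),\qquad\omega_0(x)=\min(x,1)\log(2+1/x).$$
Note that
$$\int\min\big(1,|(sz,\psi_z)-(0,\psi_0)|\big)\,a(dz)\le2S_s(\psi).\tag7$$
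By (6), (7) and Lemma 6(c),
$$\|F_s(\psi)-f_s(\psi_0)\|\le CS_s(\psi),\qquad\|S_{2s}(\Phi_{s,2s}\psi)\|_2\le CS_s(\psi).\tag8$$
Linear profiles have $S_s\le C\omega_0(rs)$. Lemma 3(a) gives
$$\mathbb ES_s(\varphi(s))\le C\omega_0(rs)\qquad(s_*\le s\le1/r).\tag9$$

Let $P$ be convolution with the centred Gaussian of variance $(\log2)/(\pi^2\beta)$. It multiplies the $n$-th Fourier coefficient of a $1$-periodic function by $2^{-\lambda n^2}$. By (5), (6) and (8),
$$f_s=Pf_{2s}+g_s,\qquad\sup_\theta\|g_s(\theta)\|\le C\omega_0(rs)\qquad(s\le\tfrac14).$$
Put $g_{1/2}=f_{1/2}$, which obeys the same bound. Iterating,
$$f_s=\sum_{s\le t\le1/2}P^{\log_2(t/s)}g_t.\tag{10}$$
For $rs\le1$ it follows that
$$\sup_\theta\|f_s(\theta)-\bar f_s\|\le C\sum_{t\ge s}(s/t)^\lambda\omega_0(rt)\le C\omega(rs),\qquad\omega(x):=\begin{cases}x^\lambda,&\beta>2,\\x\log^2(2+1/x),&\beta\le2.\end{cases}$$
We have $\omega_0\le C\omega$ on $(0,1]$. With (8), we conclude that
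$$\|F_s(\psi)-\bar f_s\|\le C\big(\omega(rs)+S_s(\psi)\big)\qquad(rs\le1,\ s\le\tfrac12).\tag{11}$$

### 4.3 The covariance created in one block

Let $M_s=\mathbb E[F(\mathcal N)\mid\mathcal G_s]$ and $M'_s=\mathbb E[G(\mathcal N)\mid\mathcal G_s]$. Put $\Delta_s=\mathbb E\langle M_{2s}-M_s,M'_{2s}-M'_s\rangle$. For dyadic $s\ge s_*$,
$$\operatorname{Cov}(F,G)=\operatorname{Cov}(M_s,M'_s)+\sum_{s\le t\le1/2}\Delta_t.\tag{12}$$

**Lemma 7.** *Let $q(s)=\log(2+Rs)/(Rs)$. For $s_*\le s\le\frac12$ we have $|\Delta_s|\le Cq(s)$. If also $rs\le1$, then $|\Delta_s|\le C\omega(rs)\,q(s)$.*

*Proof.* **Step 1: smoothing.** Take the finite mesh $z_i=i\varepsilon$, $|z_i|\le\varepsilon^{-3}$. For an integer vector $\mathbf n=(n_i)$, let $N_{\mathbf n}(u)=n_i$ on $[z_i,z_i+\varepsilon)$, and let $N_{\mathbf n}(u)=n_0+\lfloor u\rfloor$ outside these cells.

Let $a_i$ be the $p_r$-mass of the $i$-th cell, with the remaining mass added to $a_0$. Changing $n_i$ by one changes $F(N_{\mathbf n})$ by at most $a_i$. For small $\varepsilon$ we have $a_i\le C\varepsilon p_r(z_i)$.

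Let $\upsilon_i$ be independent variables with a fixed smooth density supported in $[-1,1]$. Define
$$F_1^\varepsilon(\psi)=\mathbb EF\big(N_{(\lfloor\psi_{z_i}+\varepsilon\upsilon_i\rfloor)_i}\big),\qquad F_s^\varepsilon(\psi)=\mathbb EF_1^\varepsilon(\Phi_{s,1}\psi).$$
These are smooth functions of finitely many variables, with bounded derivatives. Writing $\partial_i=\partial/\partial\psi_{z_i}$, we have
$$\|\partial_iF_1^\varepsilon(\psi)\|\le a_i\,\varrho_\varepsilon(\psi_{z_i}).$$
Here $\varrho_\varepsilon\geq 0$ is $1$-periodic with mean one, is at most $C/\varepsilon$, and is supported within $\varepsilon$ of $\mathbb Z$.

Differentiate in $\theta$ the expectation of a primitive of $\varrho_\varepsilon$ evaluated at $\Phi_{s,1}(z,\theta)$. By (5), for $s\le\frac12$ this gives
$$\mathbb E[\varrho_\varepsilon(\Phi_{s,1})\,\partial_\theta\Phi_{s,1}]=\mathbb E\varrho_\varepsilon(\Phi_{s,1})\le C.$$
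Hence $\|\partial_iF_s^\varepsilon\|\le Ca_i$ for $s\le\frac12$. So Section 4.2 applies to $F^\varepsilon_s$, with $a=\sum_ia_i\delta_{z_i}$.

Define $G_s^\varepsilon$ and weights $a'_j$ in the same way, using $p_R$.

Each $\varphi_z(1)$ is uniform modulo one, and $\mathbb E|\mathcal N(u)-\mathcal N(v)|=|u-v|$. Using Lemma 3(a) outside the mesh, we get $F_1^\varepsilon(\varphi(1))\to F(\mathcal N)$ boundedly in $L^1$ as $\varepsilon\to0$, and likewise for $G$. It therefore suffices to prove the lemma for the smoothed functions, uniformly in small $\varepsilon$. We drop the superscript $\varepsilon$.

**Step 2: Gaussian interpolation.** We use the identity
$$\operatorname{Cov}(f,g)=\int_0^1\mathbb E\big(\mathcal Df,(\mathcal Dg)^\tau\big)\,d\tau,$$
which is [NP, Theorem 2.9.1] combined with Mehler's formula. Apply it on $[s,2s]$, conditionally on $\mathcal G_s$. With $x^i=(sz_i,\varphi_{z_i}(s))$, it gives
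$$\Delta_s=\int_0^1\mathbb E\sum_{i,j}\big\langle\partial_iF_{2s}(\varphi(2s)),\,\partial_jG_{2s}(\varphi^\tau(2s))\big\rangle\,K(x^i,x^j)\,d\tau.\tag{13}$$
The Banach-valued case follows from the scalar one. Indeed, (13) is linear in the scalar function $\langle F_{2s}(\psi),G_{2s}(\psi')\rangle$ of finitely many variables. That function is a bounded, locally uniform $C^2$ limit of finite sums of products.

Since $\sum_ja'_j=1$ and unit intervals have $a'$-mass at most $C/R$, splitting at distance $R$ gives
$$\sup_z\sum_j\frac{a'_j}{1+s|z-z_j|}\le Cq(s).\tag{14}$$
For $s\le\frac14$, the gradient bounds of Step 1, Lemma 6(b) and (14) now yield $|\Delta_s|\le Cq(s)$.

**Step 3: the block $s=\frac12$.** For $k\in\mathbb Z$ let $\Lambda_k=\sup_{\Pi_{k/2}}1/\partial_1X$. The profile $\varphi(\frac12)$ is nondecreasing and the flow is monotone. So the values $\varphi_{z_i}(1)$ at consecutive mesh points of $[k,k+1)$ differ by at least $\varepsilon/(2\Lambda_k)$. At most $1+4\Lambda_k$ of them lie within $\varepsilon$ of a given integer. Therefore
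$$\sum_{z_i\in[k,k+1)}\|\partial_iF_1(\varphi(1))\|\le Cp_r(k)\,(1+\Lambda_k)\big(2+\varphi_{k+1}(1)-\varphi_k(1)\big).$$
The random factor has bounded moments of all orders, by Lemma 6(a), (Exp) and stationarity. The same estimate holds for $G_1(\varphi^\tau(1))$, with $p_R$ in place of $p_r$. Hölder's inequality and the supremum bound in Lemma 6(b) give
$$|\Delta_{1/2}|\le C\sum_{k,l\in\mathbb Z}\frac{p_r(k)p_R(l)}{1+|k-l|}\le Cq(\tfrac12).$$

**Step 4: the gain for small $rs$.** We may assume $rs\le\frac18$, since otherwise the first bound suffices.

First we bound the derivative of $F_{2s}$ in the direction of a common shift. Apply Lemma 6(d) on the block $[2s,4s]$, with $y^i=(2sz_i,\psi_{z_i})$ and $y=y^0$:
$$\sum_i\partial_iF_{2s}(\psi)=\sum_i\mathbb E[\partial_iF_{4s}\,J(y^i)]=\mathbb E[(F_{4s}-\bar f_{4s})\,\xi]+\sum_i\mathbb E\big[\partial_iF_{4s}\,(J-Y)(y^i)\big].$$
Here $F_{4s}$ and its derivatives are evaluated at $\Phi_{2s,4s}\psi$. By (7), (8) and (11),
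$$\Big\|\sum_i\partial_iF_{2s}(\psi)\Big\|\le C\big(\omega(rs)+S_{2s}(\psi)\big).\tag{15}$$

In (13), condition on $\mathcal G_s$ and write
$$K(x^i,x^j)=K(x^0,x^j)+\big(K(x^i,x^j)-K(x^0,x^j)\big).$$
For the first term, sum over $i$ before taking norms. By (15), (8), Cauchy–Schwarz, Lemma 6(b) and (14), it contributes at most $C\big(\omega(rs)+S_s(\varphi(s))\big)q(s)$.

For the second term, use the gradient bound of Lemma 6(b) when $|x^i-x^0|\le1$, and the triangle inequality otherwise. With (14), this gives
$$\sum_ja'_j\,\mathbb E\big[|K(x^i,x^j)-K(x^0,x^j)|\;\big|\;\mathcal G_s\big]\le C\min(1,|x^i-x^0|)\,q(s).$$
By (7), the second term contributes at most $CS_s(\varphi(s))q(s)$. Take expectations and use (9). ∎

### 4.4 Summation

Take $s=s_*$ in (12). By (9) and (11), $|\operatorname{Cov}(M_{s_*},M'_{s_*})|\le C\omega(rs_*)$. Lemma 7 then gives
$$|\operatorname{Cov}(F,G)|\le C\omega(rs_*)+C\sum_{s_*\le s\le1/r}\omega(rs)\frac{\log(2+Rs)}{Rs}+C\frac rR\log\frac Rr .$$
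If $\beta>2$, the sum equals $(r/R)^\lambda\sum_s(Rs)^{\lambda-1}\log(2+Rs)$, which is at most $C(r/R)^\lambda$ because $\lambda<1$.

If $\beta\le2$, the sum has $O(\log(R/r))$ terms, each at most $C(r/R)\log^3(R/r)$. This proves Proposition 4. ∎

## 5. The lower bounds

We use the standard inequality
$$|\operatorname{Cov}(f(A),g(B))|\le4\,\mathfrak a(r,R)\,\|f\|_\infty\|g\|_\infty.\tag{16}$$

### 5.1 The case $\beta\le2$

By stationarity, for $\rho\ge r$,
$$\operatorname{Cov}(\gamma(I_r),\gamma(I_\rho))=V(\rho+r)-V(\rho-r).$$
Sum this over $\rho=R+(2j+1)r$ for $0\le j<n$, where $n=\lceil C_1R/r\rceil$. The sum telescopes to $V(R+2nr)-V(R)$. By Lemma 3(c), this is at least $1$ if $C_1$ is large. So some $\rho\in[R,CR]$ satisfies
$$\operatorname{Cov}(\gamma(I_r),\gamma(I_\rho))\ge cr/R .$$

By the number rigidity in (DLR), $\gamma(I_\rho)$ is a.s. a function of $B$. By Lemma 3(b), truncating both centred counts at a large multiple of $\log R$ changes their covariance by $O(R^{-2})$. Now (16) gives $\mathfrak a(r,R)\ge cr/(R\log^2R)$ for large $R$. Bounded $R$ follows from monotonicity in $R$. ∎

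### 5.2 The case $\beta>2$

Now $\lambda<1$. We first find the leading term of the covariance.

**Lemma 8.** *Let $F$ be a real $r$-observable and $G$ a real $R$-observable. The numbers*
$$\mathsf u_r(F)=\lim_{s\to0}(rs)^{-\lambda}\int_0^1f_s(\theta)e^{-2\pi i\theta}d\theta,\qquad\mathsf v_R(G)=(R/2)^\lambda\,\mathbb E\big[e^{2\pi i\varphi_0(1/2)}G(\mathcal N)\big]$$
*exist and are bounded by $C$, the limit being along dyadic $s$. As $R/r\to\infty$, uniformly in $r$, $F$ and $G$,*
$$(R/r)^\lambda\operatorname{Cov}(F,G)=2\operatorname{Re}\big(\mathsf u_r(F)\,\mathsf v_R(G)\big)+o(1).$$

*Proof.* Fix $\mu$ with $\lambda<\mu<\min(1,4\lambda)$. In (10) we have $\|g_t\|_\infty\le C\min(1,rt)^\mu$. Therefore
$$\mathsf u_r(F)=\sum_{t\le1/2}(rt)^{-\lambda}\int_0^1g_t(\theta)e^{-2\pi i\theta}d\theta,\tag{17}$$
and this series is absolutely bounded by $C$.

Let $s_*\le s\le\min(\frac12,\frac1r)$. The terms with $t<s$ in (17) sum to $O((rs)^{\mu-\lambda})$. The Fourier modes $|n|\ge2$ contribute at most $C\sum_{t\ge s}(s/t)^{4\lambda}(rt)^\mu\le C(rs)^\mu$ to (10). With (8) and (9), this gives
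$$\mathbb E\Big|M_s-\bar f_s-2(rs)^\lambda\operatorname{Re}\big(\mathsf u_r(F)e^{2\pi i\varphi_0(s)}\big)\Big|\le C(rs)^\mu .$$

By (5), $(Rs)^\lambda e^{2\pi i\varphi_0(s)}$ is a martingale, and it is centred. Put $v_s=(Rs)^\lambda\mathbb E[e^{2\pi i\varphi_0(s)}M'_s]$. Then $|v_{s_*}|\le1$ and $v_{1/2}=\mathsf v_R(G)$.

Step 2 of Lemma 7, with $e^{2\pi i\psi_0}$ in place of $F_{2t}(\psi)$, gives $|v_{2t}-v_t|\le C(Rt)^\lambda q(t)$ for $s_*\le t\le\frac14$. Hence
$$|\mathsf v_R(G)-v_s|\le C(Rs)^\lambda q(s).$$
Taking $s=s_*$ shows that $|\mathsf v_R(G)|\le C$.

Lemma 7 also gives $\sum_{t\ge s}|\Delta_t|\le C(rs)^\lambda q(s)$. Inserting these estimates in (12), the error in the claimed formula is at most
$$C(Rs)^{\lambda-1}\log(2+Rs)+C(Rs)^\mu(r/R)^{\mu-\lambda}.$$
Choose $s$ so that $Rs\to\infty$ sufficiently slowly as a function of $R/r$. ∎

It remains to find local observables whose coefficients do not vanish, and to align their arguments.

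**Large scales.** Fix a smooth nondecreasing $\chi$ that equals $0$ on $(-\infty,0]$ and $1$ on $[\frac12,\infty)$. Put
$$\mathcal E_{y,L}(N)=\exp\Big(2\pi i\int(N(u)-u)\,\chi'\Big(\frac{u-y}L\Big)\frac{du}L\Big).$$
Then $\mathcal E_{y,L}(\mathcal N)$ depends only on $\gamma|_{[y,y+L/2]}$. After division by a constant, the real and imaginary parts of $\mathcal E_{0,r}$ are $r$-observables, and those of $\mathcal E_{2R,R}$ are $R$-observables.

Take $R=kr$ with $k\ge2$ fixed, and let $h(u)=\chi(u)-\chi(u/k-2)$. We claim that $[h]^2\le2\log k+C$.

- On $[-k,k]^2$, the pairs on opposite sides of $[0,\frac12]$ contribute $2\log k+O(1)$, and the other pairs contribute $O(1)$.
- Outside that square, the difference quotient is at most $C\min(1/k,1/|u-v|)$. It vanishes unless $u$ or $v$ lies in $[0,3k]$, so this region contributes $O(1)$.

Integration by parts and (CLT) now give
$$\lim_{r\to\infty}\mathbb E\big[\mathcal E_{0,r}\,\overline{\mathcal E_{2R,R}}\big]=e^{-[h]^2/\beta}\ge ck^{-\lambda},$$
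with $c$ independent of $k$.

Moreover, $\mathbb E\,\mathcal E_{0,r}\to0$. Indeed, $\mathcal E_{0,r}(\mathcal N(\cdot+\frac12))$ has the law of $\mathcal E_{0,r}(\mathcal N)$. Their ratio is
$$-\exp\Big(2\pi i\int(\mathcal N(u)-\mathcal N(0)-u)\Big[\chi'\Big(\frac{u-1/2}r\Big)-\chi'\Big(\frac ur\Big)\Big]\frac{du}r\Big),$$
which tends to $-1$ in probability by Lemma 3(a).

So for large $r$, one of the four covariances between real and imaginary parts has modulus at least $ck^{-\lambda}$. Fix $k$ so large that the error in Lemma 8 is small compared with this $c$. The corresponding observables satisfy $|\mathsf u_r(F)\,\mathsf v_{kr}(G)|\ge c$. Both factors are bounded above, so each is bounded below. Thus there is $r_0$ such that:

1. for every $r\ge r_0$, some real $r$-observable $F$, depending only on $\gamma|_{[-1/2,\,r/2]}$, has $|\mathsf u_r(F)|\ge c$;
2. for every $R\ge kr_0$, some real $R$-observable $G$, depending only on $\gamma|_{[2R,3R]}$, has $|\mathsf v_R(G)|\ge c$.

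**Small windows.** Statement 1 also holds for $1\le r\le r_0$. Consider the unbounded $d_1$-Lipschitz function
$$F(N)=\int_{-1/2}^0\big(N(u+\tfrac12)-N(u)\big)\,du .$$
Note that $\lfloor y+\frac12\rfloor-\lfloor y\rfloor$ is the indicator of $[\frac12,1)+\mathbb Z$. By (5), the first Fourier coefficient of $f_s$ therefore has modulus exactly $s^\lambda/\pi^2$. So the series (17), with $r=1$, has a nonzero sum.

For $t\le\frac14$, the bound on $g_t$ uses only the Lipschitz constant. By dominated convergence in (17), a sufficiently high truncation of $F$ has $\mathsf u_1\ne0$. A constant multiple of this truncation is an $r$-observable for all $r\in[1,r_0]$, and $\mathsf u_r=r^{-\lambda}\mathsf u_1$.

**Aligning the arguments.** For $|y|\le\frac12$ let $F^y(N)=F(N(\cdot+y))$. Then $F^y/2$ is an $r$-observable. For $F$ as in statement 1, it depends only on $\gamma|_{I_r}$.

The processes
$$t\mapsto\Phi_{s,t}\big(z+y,\theta+(z+y)s\big)+y(1-t),\qquad z\in\mathbb R,$$
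solve (4) with the Brownian noise $e^{2\pi iy(1-t)}dW$, and they start from $\theta+y+zs$. Hence $f_s^y(\theta)=f_s(\theta+y)$, and so $\mathsf u_r(F^y)=e^{2\pi iy}\mathsf u_r(F)$.

Take $F$ and $G$ from statements 1 and 2, and choose $y$ so that $\mathsf u_r(F^y)\,\mathsf v_R(G)$ is positive. Lemma 8 and (16) give $\mathfrak a(r,R)\ge c(r/R)^\lambda$ whenever $R/r\ge C_2$, for a sufficiently large constant $C_2\geq kr_0$. For $2\le R/r\le C_2$, use $\mathfrak a(r,R)\ge\mathfrak a(r,C_2r)\ge c$. This completes the proof of Theorem 1. ∎
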